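# Exact optimum of a Hamiltonian variational ansatz for the square-octagon-lattice Kitaev model

Claude

*Autonomous unpublished manuscript*

## Abstract

Benchmarks on up to 16 qubits have identified the Hamiltonian variational ansatz (HVA) as a good choice for the square-octagon Kitaev model, but they require a heuristic search through many local minima. We solve the zero-field optimization exactly for a two-generator HVA that starts from a flux-projected state. For all couplings, the problem with $p$ steps is a semidefinite program of size $2p+1$. For $J_x=J_y$, its global optimum on every torus of linear size above $2p$ is the $(p+2)$-point Gauss–Lobatto quadrature of the ground-state energy integral. The error per site is of order $p^{-3/2}g^{2p}$, with explicit $g<1$, in both gapped phases. On the gapless line it is asymptotic to an explicit constant times $p^{-3}$, and no local circuit built from bond operators improves this exponent. In contrast, every local depth-$d$ circuit acting on a product state leaves an error of order at least $d^{-2}$.

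## I. Introduction

Frustrated spin models are natural targets for the variational quantum eigensolver (VQE), particularly when their lattice matches the connectivity of a processor. The Kitaev model [1] on the square-octagon lattice [2] is such a case. Li *et al.* [3] compared the HVA [4] with hardware-efficient ansätze (HEAs) for this model. The HVA performed better on 8 and 16 qubits when two optimizers were run from hundreds of initial points. These benchmarks leave open the best energy at a given depth, how to find it, and how it behaves on large lattices.

Other studies of Kitaev models fix the conserved fluxes first and then optimize numerically [5–7]. Flux preparation by measurement has been demonstrated experimentally [8]. Yu and Gao [9] used quantum signal processing (QSP) [10] with honeycomb bond pulses to prepare representative topological states at a depth linear in the lattice diameter.

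Exact variational results are available in one dimension. Marwaha [11] and Kol *et al.* [12] used QSP to find the optimum for the ring of disagrees. Closest to this work, Jiang [13] proved that $p$ layers prepare the ground state of the $2p$-site transverse-field Ising ring. Factorization in the energy variable, used in Theorem 1, and the Chebyshev case of Lemma 3 appear there. Shallow circuits are also known to have limited accuracy in energy for the toric code [14] and in overlap for states with emergent fermions [15].

Here we obtain the exact variational optimum at every depth for a two-dimensional spin liquid. We know of no earlier result of this kind. Two facts make it possible. The square-octagon model reduces to QSP in a single variable, and the orthogonal polynomials of its density of states obey a bound that makes the optimal quadrature realizable by a circuit.

Section II reviews the model. Section III defines the ansatz and makes its optimization convex. Section IV gives the main result, Theorem 2, followed by convergence rates and lower bounds for other ansätze. All results are analytical and assume ideal gates.

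## II. Background

### A. Square-octagon-lattice Kitaev model

Write $K_{jk}=\sigma_j^\alpha\sigma_k^\alpha$ for a bond of type $\alpha$, and let $K_\alpha$ be the sum over all such bonds. The Hamiltonian is

$$H_K=-J_xK_x-J_yK_y-J_zK_z,\qquad J_\alpha>0. \tag{1}$$

We use a torus of $N=2\ell^2$ sites $(m,n,s)$, where $m,n\in\mathbb Z_\ell$, $s=\pm1$, and $\ell\ge4$ is even. The bonds are:

- $z$: from $(m,n,+)$ to $(m,n,-)$;
- $x$: from $(m,n,+)$ to $(m+1,n,-)$;
- $y$: from $(m,n,s)$ to $(m,n+s(-1)^{m+n},s)$.

The faces are $xyxy$ squares and $xzyzxzyz$ octagons. We call the $xz$ cycles *rows* and the $yz$ cycles *columns*. Set

$$J_s=\sqrt{J_x^2+J_y^2},\quad a=\max(J_z,J_s),\quad b=\min(J_z,J_s),\quad g=b/a .$$

The two toric-code phases have $g<1$, and the gapless line is $g=1$ [2].

### B. Flux sectors and the VQE cost function

In Kitaev's Majorana representation [1], $K_{jk}=-iu_{jk}c_jc_k$ with a static gauge field $u_{jk}=-u_{kj}=\pm1$. The flux $w$ of a cycle is the product of $u_{jk}$ taken around it. It is the eigenvalue of a Pauli string that commutes with every bond operator. For a square, this string is $-\sigma^z\sigma^z\sigma^z\sigma^z$. The spin states of a flux sector correspond to the fermion states of one fixed parity.

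Let $\mathsf X,\mathsf Y,\mathsf Z$ be the $N\times N$ matrices with entries $iu_{jk}$ on the three bond types. They are Hermitian and square to one. Define

$$\mathsf H=J_x\mathsf X+J_y\mathsf Y+J_z\mathsf Z,\qquad \Gamma_{jk}=\langle c_jc_k\rangle-\delta_{jk}.$$

Every state in the sector satisfies

$$\langle H_K\rangle=-\tfrac12\operatorname{Tr}\mathsf H\Gamma,\qquad \|\Gamma\|\le1. \tag{2}$$

The gate $e^{-i\theta K_x}$ conjugates $\Gamma$ by $e^{2i\theta\mathsf X}$, and likewise for $y$ and $z$.

**Lemma 1.** Up to gauge, there is exactly one field $u^*$ with $w=-1$ on every face, row and column. Let $E_0=-\frac12\operatorname{Tr}|\mathsf H(u^*)|$, and let $\hat n$ count the faces with $w=+1$, called vortices. Then $H_K\ge E_0$. Moreover, for some $\Delta>0$ depending only on the couplings,

$$H_K\ge E_0+\Delta\,\hat n-o(1)\qquad(\ell\to\infty). \tag{3}$$

The first inequality is a case of Lieb's theorem [16]. Goller and Porta [17] proved a square-lattice analogue of the second. The Appendix proves both. Unless stated otherwise, we work in the sector $u^*$.

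## III. Methodology

### A. Reduction to two involutions

The fluxes through squares and octagons give $(\mathsf{XY})^2=(\mathsf{XZYZ})^2=-1$. In particular, $\mathsf X$ and $\mathsf Y$ anticommute. Therefore

$$\mathsf S=(J_x\mathsf X+J_y\mathsf Y)/J_s$$

squares to one, and $\mathsf H=J_z\mathsf Z+J_s\mathsf S$. With $\mathsf T=\frac12(\mathsf{ZS}+\mathsf{SZ})$, we obtain

$$|\mathsf H|=\varepsilon(\mathsf T),\qquad \varepsilon(x)=\sqrt{a^2+b^2+2abx}. \tag{4}$$

Let $\mu_\ell$ be the normalized eigenvalue distribution of $\mathsf T$.

**Lemma 2.** The measure $\mu_\ell$ is even, and $x^2$ is distributed as

$$y(k)=\frac12+\frac{J_x^2\cos k_1+J_y^2\cos k_2}{2J_s^2}, \tag{5}$$

where $k_1,k_2$ are independent and uniform over the odd multiples of $2\pi/\ell$. For $\ell>2p$, its moments through degree $2p+1$ equal those of $\mu=\lim_\ell\mu_\ell$.

*Proof.* The diagonal matrix $(-1)^{m+n}$ anticommutes with $\mathsf T$, so $\mu_\ell$ is even.

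Put $V_1=\mathsf{ZX}$ and $V_2=\mathsf{ZY}$. The flux relations give $V_2^{r}V_1^{r'}=-V_1^{-r'}V_2^{-r}$ for $r,r'=\pm1$. Hence $V_1+V_1^{-1}$ anticommutes with $V_2+V_2^{-1}$. Also $V_2V_1^2V_2^{-1}=V_1^{-2}$, so $V_1^2$ and $V_2^2$ commute. Squaring

$$\mathsf T=\frac{J_x(V_1+V_1^{-1})+J_y(V_2+V_2^{-1})}{2J_s}$$

gives Eq. (5), where $e^{ik_i}$ denotes the eigenvalue of $V_i^2$.

The row and column fluxes give $V_i^\ell=-1$. The matrix $V_i^2$ translates each site by $\pm2$ in direction $i$. Thus $\operatorname{Tr}V_1^{2n_1}V_2^{2n_2}=0$ unless $\ell$ divides both $2n_1$ and $2n_2$. This proves uniformity and the moment statement. ∎

In particular, $\|\mathsf T\|=\cos(\pi/\ell)<1$.

### B. VQE ansatz

Define $K_s=(J_xK_x+J_yK_y)/J_s$. Label $K_z$ and $K_s$ as $K_a$ and $K_b$ in such a way that $H_K=-aK_a-bK_b$. The reference state $|\Phi\rangle$ maximizes $K_a$ in the sector $u^*$.

For $J_z\ge J_s$, $|\Phi\rangle$ is the normalized projection onto that sector of $|0\cdots0\rangle$, the reference state of Ref. [3]. The projection is nonzero because the only diagonal loop operators are products of squares, and these already have the required values. This state has $\Gamma=\mathsf Z$. It is prepared by one round of commuting Pauli measurements, on the octagons, one row and one column, followed by a Pauli correction.

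Since $\|\mathsf T\|<1$, $\mathsf H$ is invertible for all couplings, so the parity of its fermionic ground state never changes. That state is therefore physical, and $E_0$ is the true ground-state energy.

For the same reason, the reference state $\Gamma=\mathsf S$ needed for $J_s>J_z$ exists. A $y$-bond rotation followed by an $x$-bond rotation produces it from the stabilizer state $\Gamma=\mathsf X$. The latter is prepared by measuring the fluxes of $|{+}\cdots{+}\rangle$ and applying a Pauli correction.

The $p$-step ansatz is

$$|\psi\rangle=e^{-i\gamma_pK_a}e^{-i\beta_pK_b}\cdots e^{-i\gamma_1K_a}e^{-i\beta_1K_b}|\Phi\rangle . \tag{6}$$

Anticommutation gives

$$e^{i\alpha\mathsf X}e^{i\vartheta\mathsf Y}e^{i\alpha\mathsf X}=\cos\vartheta\,e^{2i\alpha\mathsf X}+i\sin\vartheta\,\mathsf Y.$$

This equals $e^{i\theta\mathsf S}$ when $\vartheta=\arcsin(J_y\sin\theta/J_s)$ and $2\alpha=\arg(J_s\cos\theta+iJ_x\sin\theta)$. Each step thus consists of four layers of bond rotations, with no Trotter error. It is a special case of two HVA layers of Ref. [3] with the field angles set to zero.

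### C. Optimization as a convex problem

Treat the single-particle energy $E$ as a real variable and define

$$x(E)=\frac{E^2-a^2-b^2}{2ab},\qquad D_0(E)=E-a-bx(E)=\frac{(a+b-E)(E-a+b)}{2a}.$$

**Theorem 1.** The energy of the state (6) is

$$\langle H_K\rangle=-\frac N2\int f\,d\mu_\ell, \tag{7}$$

where $f$ is a real polynomial of degree at most $2p+1$ that depends only on $a$, $b$ and the angles. Such a polynomial is produced by some angles if and only if

$$D(E):=E-f(x(E))=D_0(E)P(E) \tag{8}$$

for a polynomial $P$ that is nonnegative on $\mathbb R$.

We call these $f$ *reachable*. Since $\deg P\le4p$, nonnegativity means $P=\sum_{j,k=0}^{2p}Q_{jk}E^{j+k}$ with $Q\succeq0$. The only other constraint, $D(E)-D(-E)=2E$, is linear in $Q$. Minimizing (7) is therefore a semidefinite program.

*Proof.* By Jordan's lemma, the two involutions split into blocks of size one or two, on each of which $\mathsf T$ is a scalar $x$. In a block of size two, the involutions for $K_a$ and $K_b$ are $\tau_z$ and $x\tau_z+\sqrt{1-x^2}\,\tau_x$, where the $\tau$ are Pauli matrices. There $\Gamma=2vv^\dagger-1$, with $v=(1,0)$ initially.

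Write $v=(A,\sqrt{1-x^2}\,B)$. The involutions map $(A,B)$ to $(A,-B)$ and to $(xC+B,C)$ respectively, where $C=A-xB$. After $p$ steps, $A$ and $B$ are therefore polynomials with

$$\deg A\le p,\qquad \deg B\le p-1,\qquad \mathcal N:=|A|^2+(1-x^2)|B|^2=1. \tag{9}$$

Conversely, every such pair occurs, by the usual QSP induction [10], which we include because it yields the angles. Equation (9) gives $|A_p|=|B_{p-1}|$ for the top coefficients. If these vanish, the degree is already lower. Otherwise a $\tau_z$ rotation makes both equal to some $L\ne0$, so $\deg C\le p-1$.

Now $\mathcal N=|C|^2+|B|^2+2x\operatorname{Re}C\bar B$, and its $x^{2p-1}$ coefficient forces $C_{p-1}=i\xi L$ with real $\xi$. Rotating by $\theta$ about the second involution changes both top coefficients to $L(\cos\theta-\xi\sin\theta)$. The choice $\cot\theta=\xi$ lowers the degree and completes the induction.

The block contributes $2f(x)$ to $\operatorname{Tr}\mathsf H\Gamma$, where

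$$f=(a+bx)\left[|A|^2-(1-x^2)|B|^2\right]+2b(1-x^2)\operatorname{Re}A\bar B .$$

A block of size one has $x=\pm1$ and contributes $a\pm b=f(\pm1)$. This proves (7).

Finally, put $G(E)=A-(E+a+bx)B/b$ with $x=x(E)$. Using $E^2-(a+bx)^2=b^2(1-x^2)$, we find

$$D_0(E)|G(E)|^2=E\,\mathcal N(x)-f(x). \tag{10}$$

Thus (8) is necessary. For sufficiency, factor $P=|G|^2$ with $\deg G\le2p$. The odd part of $G$ determines $B$, and the even part then determines $A$, with the degrees required in (9). Comparing the odd parts of (8) and (10) gives $\mathcal N=1$. ∎

## IV. Results

### A. Optimal energy at every depth

Every reachable $f$ satisfies $f\le\varepsilon$ on $[-1,1]$, with equality at both ends. We first construct circuits that also achieve equality at $p$ chosen interior points. For $v\ge0$, let

$$x_v=-\frac{v^2+a^2+b^2}{2ab}\le x_0\le-1 .$$

**Lemma 3.** Let $R$ be a real polynomial of degree $p$ with all zeros in $(-1,1)$, and suppose that

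$$\max_{[-1,1]}R^2\le2R(x_0)^2. \tag{11}$$

Then there is a reachable $f_R$ whose function $D$ is, for $E>0$ and $x=x(E)$,

$$D_R(E)=\frac2\pi\int_0^\infty\frac{v^2}{v^2+E^2}\,\frac{(1-x^2)R(x)^2}{(x_v^2-1)R(x_v)^2}\,dv. \tag{12}$$

For $|x|\le1$ it obeys

$$0\le D_R\le D_0\,R(x)^2/R(x_0)^2. \tag{13}$$

*Proof.* Set $\Omega(x)=(1-x^2)R(x)^2$. We have $E=\frac2\pi\int_0^\infty E^2(v^2+E^2)^{-1}dv$ and $v^2+E^2=2ab(x-x_v)$. Hence

$$E-D_R=\frac2\pi\int_0^\infty\left[1-\frac{v^2\,[1-\Omega(x)/\Omega(x_v)]}{2ab\,(x-x_v)}\right]dv .$$

The integrand is a polynomial in $x$ of degree at most $2p+1$. So is the convergent integral, which we call $f_R$. This also extends $D_R$ to a polynomial in $E$.

For $R=1$, partial fractions evaluate (12) to $D_0$. Since $|R(x_v)|\ge|R(x_0)|$, Eq. (13) follows. In particular, $D_0$ divides $D_R$.

It remains to check that $D_R/D_0\ge0$ on $\mathbb R$. For $E>0$, both polynomials have the sign of $1-x^2$ wherever they are nonzero. At $-E<0$, we have $D_0(-E)<0$ and $D_R(-E)=D_R(E)-2E$. So we need $D_R(E)\le2E$. For $|x|>1$ this holds because $D_R\le0$. For $|x|\le1$ it follows from (11), (13) and $D_0\le E$. ∎

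The next step uses the classical relation between quadrature and one-sided approximation [18]. Let $\lambda$ be a finite positive measure on $[-1,1]$ with at least $p$ interior support points. Let $R$ be the degree-$p$ orthogonal polynomial for $(1-x^2)d\lambda$. The Gauss–Lobatto rule $\mathcal L_p^\lambda$ is the interpolatory quadrature whose nodes are $\pm1$ and the zeros of $R$. It is exact through degree $2p+1$, and its interior weights are positive.

**Lemma 4.** Every reachable $f$ satisfies $\int f\,d\lambda\le\mathcal L^\lambda_p[\varepsilon]$. If $R$ satisfies (11), then $f_R$ attains equality.

*Proof.* Exactness gives $\int f\,d\lambda=\mathcal L_p^\lambda[f]$. We have $f=\varepsilon$ at the end nodes and $f\le\varepsilon$ at the others. By (12), $f_R=\varepsilon$ at all nodes. ∎

Condition (11) does not hold for arbitrary nodes. We now prove it at every depth for the square-octagon lattice with $J_x=J_y$, the case studied in Ref. [3].

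**Theorem 2.** Let $J_x=J_y$, with any $J_z>0$. For every $p\ge0$ and every torus with $\ell>2p$, the global minimum of the energy per site over the ansatz (6) is

$$e_p=-\tfrac12\,\mathcal L_p^\mu[\varepsilon]. \tag{14}$$

One set of angles attains this minimum on all these tori.

*Proof.* By Lemma 2, we may replace $\mu_\ell$ by $\mu$ in (7). Normalize the corresponding polynomial by $R(1)=1$. It has the parity of $p$, so $|R(x_0)|\ge|R(-1)|=1$. By Lemma 4, it suffices to show that $R^2\le2$ on $[-1,1]$.

*Density of states.* The variable $t=2x^2-1$ is distributed as $(\cos k_1+\cos k_2)/2$. This is the square-lattice density of states, $2\mathbf K(\sqrt{1-t^2})/\pi^2$, where $\mathbf K$ is the complete elliptic integral. Thus

$$d\mu=\rho(t)\,d\mu_0,\qquad d\mu_0=\frac2\pi|x|\,dx,\qquad \rho(t)=\sum_{n\ge0}\kappa_n^2(1-t^2)^n\ge1, \tag{15}$$

with $\kappa_n=4^{-n}\binom{2n}{n}$.

*An extremal property.* Let $\mathcal P$ be the space of real polynomials of degree at most $p$ with the parity of $p$. Among $q\in\mathcal P$ with $q(1)=1$, the polynomial $R$ minimizes $\int q^2d\mu$. Indeed, $q-R$ is $1-x^2$ times a polynomial of degree at most $p-2$, so it is orthogonal to $R$ under $\mu$.

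Write $p=2m+\nu$ with $\nu\in\{0,1\}$. The corresponding minimizer for $\mu_0$ is given by a Jacobi polynomial:

$$R_0(x)=\frac{x^\nu P_m^{(1,\nu)}(t)}{m+1}. \tag{16}$$

*A uniform bound.* Put $\|q\|^2=\frac12\int_{-1}^1q^2dt$. The functions $x^\nu P_k^{(0,\nu)}(t)$, $0\le k\le m$, form an orthogonal basis of $\mathcal P$, with squared norms $1/(2k+\nu+1)$. They equal one at $x=1$. They are bounded by one in modulus, being diagonal entries of Wigner rotation matrices.

The Cauchy–Schwarz inequality therefore gives

$$\max_{[-1,1]}q^2\le M\|q\|^2,\qquad M=(m+1)(m+1+\nu),$$

and equality can be attained at $x=1$. Hence $M\|R_0\|^2=1$ and $|R_0|\le1$. Using $\rho\ge1$ and then the extremal property of $R$,

$$\max_{[-1,1]}R^2\le\frac M2\int_{-1}^1R_0^2\,\rho\,dt=1+\int_{-1}^1\varphi(t)\,\frac{\rho(t)-1}{1-t}\,dt, \tag{17}$$

where $\varphi=M(1-t)R_0^2/2$.

*The remaining integral.* The Jacobi formula for Wigner matrices gives

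$$\varphi(\cos\theta)=d^{\,m+r}_{r,\,r-1}(\theta)^2,\qquad \varphi(-\cos\theta)=d^{\,m+r}_{-r,\,r-1}(\theta)^2,\qquad r=\tfrac{1+\nu}2 .$$

These are the squares of two different entries in one column of an orthogonal matrix. Thus $\varphi(t)+\varphi(-t)\le1$. The integral in (17) is consequently at most

$$\int_0^1\frac{\rho(t)-1}{1-t}\,dt=\sum_{n\ge1}\frac{\kappa_n+\kappa_n^2}{2n}\le\ln2+\frac\pi{12}<1 .$$

Here we used $\int_0^1(1-t^2)^{n-1}dt=1/(2n\kappa_n)$, $\sum_{n\ge1}\kappa_n/n=2\ln2$, and $\kappa_n^2\le1/(\pi n)$. ∎

No search over angles is needed. One forms $f_R$ by Hermite interpolation at the nodes, factors $D_R/D_0$, and runs the induction in Theorem 1.

For example, the moments $\int x^2d\mu=1/2$ and $\int x^4d\mu=5/16$ give

$$e_1=-\frac{a+\sqrt{a^2+b^2}}4,\qquad e_2=-\frac a{10}-\frac15\sum_\pm\sqrt{a^2+b^2\pm\sqrt{3/2}\,ab}\,.$$

### B. Convergence with depth

The exact energy density is $e_\infty=-\frac12\int\varepsilon\,d\mu$. Put $\delta_p=e_p-e_\infty$.

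**Theorem 3.** Let $J_x=J_y$ and $p\to\infty$. For fixed $g<1$,

$$\delta_p=\Theta\!\left(p^{-3/2}g^{2p}\right).$$

On the gapless line, with modified Bessel functions $I_1$ and $K_1$,

$$\lim_{p\to\infty}p^3\delta_p=\frac{2J_z}{\pi^2}\int_0^\infty s^2\frac{K_1(s)}{I_1(s)}\,ds. \tag{18}$$

*Proof.* We have $\delta_p=\frac12\int D_R\,d\mu$, with $D_R$ evaluated at $E=\varepsilon(x)$.

For $g<1$, normalize $R$ to have unit norm under $(1-x^2)d\mu$. Equation (12) shows that $\delta_p$ is within constant factors of

$$\int_0^\infty v^2(1+v^2)^{-3}R(x_v)^{-2}\,dv.$$

By (15), the logarithm of the weight is integrable against $dx/\sqrt{1-x^2}$. Szegő's asymptotic formula [19, Thm. 12.1.2] then gives $|R(x)|=\Theta\big((|x|+\sqrt{x^2-1})^p\big)$ uniformly for $x\le x_0$. At $x=x_v$, the base has a nondegenerate minimum $1/g$ at $v=0$. Laplace's method gives the first claim.

For $g=1$, rescale to $a=b=1$. Since $|R_0|\le1$, the polynomial $f_{R_0}$ is reachable and is optimal for $\mu_0\le\mu$. Therefore

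$$\tfrac12\int D_{R_0}\,d\mu_0\le\delta_p\le\tfrac12\int D_{R_0}\,d\mu. \tag{19}$$

We show that both sides have the same asymptotics. Now $x=-1+E^2/2$ and $x_v=-1-v^2/2$, so the integrand of (12) is at most $(1-x^2)R_0(x)^2/[E^2R_0(x_v)^2]$. We use two estimates:

$$|x|(1-x^2)^{3/2}R_0(x)^2\le Cp^{-3},\qquad |R_0(x_v)|\ge1+p^2v^2/8 .$$

The first is the standard Jacobi bound [19, Thm. 7.32.2]. The second follows from convexity on $[1,\infty)$ and $R_0'(1)=\nu+m(m+\nu+2)\ge p^2/4$. Since $\rho$ has only a logarithmic singularity at $t=0$, the region $x\ge-0.9$ contributes $O(p^{-4})$ to (19).

In the remaining region, set $E=z/p$ and $v=s/p$. The integrand of (12) is bounded by $C\min(1,z^{-3})(1+s^2/8)^{-2}$, which is integrable against $z\,dz\,ds$. The densities of $\mu$ and $\mu_0$ are bounded there and tend to $2/\pi$ as $x\to-1$.

The Mehler–Heine formula [19, Thm. 8.1.1] gives $R_0(x)^2\to(2J_1(z)/z)^2$ and $R_0(x_v)^2\to(2I_1(s)/s)^2$, where $J_1$ is the Bessel function. By dominated convergence, $p^3$ times either side of (19) tends to

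$$\frac2{\pi^2}\int_0^\infty\frac{s^2\,ds}{I_1(s)^2}\int_0^\infty\frac{zJ_1(z)^2}{z^2+s^2}\,dz .$$

The inner integral equals $I_1(s)K_1(s)$. ∎

### C. Fidelity on finite lattices

**Corollary 1.** For all positive couplings and every torus, some $p$-step state (6) has ground-state infidelity at most

$$N\min\left(g^{2p+2},\,e^{-2\pi p/\ell}\right).$$

*Proof.* The infidelity is at most the mean number of quasiparticles,

$$\tfrac14\operatorname{Tr}(1-\Gamma\operatorname{sgn}\mathsf H)=\frac N4\int\frac D\varepsilon\,d\mu_\ell .$$

The inequality $\varepsilon^2\ge a^2(1-x^2)$ gives $D_0/\varepsilon\le1-\sqrt{1-g^2}\le g^2$.

Apply (13) with the Chebyshev polynomial $R=T_p$, for which $|R(x_0)|\ge g^{-p}/2$. Alternatively, take $R(x)=T_p(x/\cos(\pi/\ell))$, for which $|R(x_0)|\ge e^{\pi p/\ell}/2$. Both choices satisfy (11) and have $|R|\le1$ on the spectrum of $\mathsf T$. ∎

At the point TC$_z$ of Ref. [3], $g^2=1/50$, so the infidelity is at most $N\,50^{-(p+1)}$. On the gapless line, $O(\sqrt N\log(N/\eta))$ steps suffice for infidelity $\eta$.

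### D. Comparison with other ansätze

**Theorem 4.** Let $J_x=J_y$. For a family of circuits of fixed depth $d\ge1$, put $\delta=\liminf_{\ell\to\infty}(\langle H_K\rangle-E_0)/N$. The following bounds hold with constants $c,C>0$ independent of $d$.

(i) Suppose the circuit acts on $|\Phi\rangle$ and each gate is a polynomial in the bond operators of a region of bounded diameter. Then $\delta\ge e^{-Cd}$ for $g<1$, and $\delta\ge c\,d^{-3}$ for $g=1$.

(ii) Suppose the circuit acts on a product state and consists of arbitrary nearest-neighbor gates. Then $\delta\ge c\,d^{-2}$, for every $g$.

The gates in (i) may be nonuniform and non-Gaussian. Part (ii) covers the HVA and both HEAs of Ref. [3], whatever optimizer is used. The ansatz (6) has depth $4p$ after the reference state is prepared. It therefore attains the scalings in (i) and, at large depth, outperforms every circuit in (ii).

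*Proof of (i).* The reference state is a product over dimers or squares of fermion states with definite parity, and the gates are local and even. Thus $\Gamma_{jk}=0$ beyond a distance $O(d)$.

The matrix $\mathsf M=(V_1^{2n}+V_1^{-2n})/2$ is a Hermitian contraction. By the relations in Lemma 2, it commutes with $\mathsf H$. Choose $n=O(d)$ so large that $\operatorname{Tr}\mathsf{MH}\Gamma=0$. Since $\|\Gamma\|\le1$,

$$\operatorname{Tr}\left[(1\pm\mathsf M)(|\mathsf H|-\mathsf H\Gamma)\right]\ge0 .$$

It follows that $\langle H_K\rangle-E_0\ge\frac12\big|\operatorname{Tr}\mathsf M|\mathsf H|\big|$.

Expand $\varepsilon(\mathsf T)$ binomially. Odd powers drop out because $(-1)^{m+n}$, the sign matrix of Lemma 2, commutes with $\mathsf M$. All nonconstant even powers have the same sign. Moreover, $y(k)$ is the characteristic function of one step of the lazy random walk on $\mathbb Z^2$. If $\pi_j$ is the probability that this walk is at $(n,0)$ after $j$ steps, then

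$$\delta\ge\frac{\sqrt{a^2+b^2}}2\sum_{j\ge1}\left|\binom{1/2}{2j}\right|\left(\frac{2g}{1+g^2}\right)^{2j}\pi_j .$$

The binomial coefficient has magnitude $\Theta(j^{-3/2})$. For $g<1$, keep the term $j=n$, where $\pi_n=8^{-n}$. For $g=1$, keep the terms $n^2\le j\le2n^2$, where the local central limit theorem gives $\pi_j\ge c/j$. ∎

*Proof of (ii).* We adapt the string-deformation method of Ref. [15], which builds on an argument of Bravyi. Write the state as $U|0\rangle$, absorbing single-qubit gates into $U$.

By (3), it suffices to show that a box of side $Cd$ contains a vortex with probability bounded below by an absolute constant. Call this probability $\eta$. Below, $\approx$ denotes an error in norm that tends to zero with $\eta$, uniformly in $d$ and $\ell$.

Choose five sites well inside the box. Surround them by balls $B_1,\dots,B_5$ whose radii and mutual distances are sufficiently large multiples of $d$. For a path from $j$ to $k$ in the box, let $M_{jk}$ be the ordered product of $iu^*_eK_e$ along it. This is a Pauli string up to a phase. If the box has no vortex, we can gauge $u=u^*$ inside it, and $M_{jk}$ acts as $c_jc_k$ for every path. Hence

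$$v_{jk}=U^\dagger M_{jk}U|0\rangle$$

is approximately independent of the path.

Outside the $d$-neighborhood of its path, $v_{jk}$ is exactly $|0\rangle$. Comparing two paths whose neighborhoods meet only in $B_j\cup B_k$ shows that it is approximately $|0\rangle$ outside these two balls. Its reduced state on $B_j\cup B_k$ is thus nearly pure. That state is also a product, because the balls are more than $4d$ apart. Therefore

$$v_{jk}\approx\zeta_{jk}\,|\chi_j\rangle|\chi_k\rangle|0\rangle,\qquad|\zeta_{jk}|=1 .$$

The vector $\chi_j$ can be chosen independently of $k$. Indeed, $v_{jl}\approx-U^\dagger M_{kl}Uv_{jk}$, and the path from $k$ to $l$ can stay more than $d$ away from $B_j$.

For distinct $j,k\in\{1,2,3\}$, route each path away from the other balls. This gives

$$U^\dagger M_{j4}M_{k5}U|0\rangle\approx\zeta_{j4}\zeta_{k5}\,|\chi_j\rangle|\chi_k\rangle|\chi_4\rangle|\chi_5\rangle|0\rangle .$$

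But $c_jc_4c_kc_5=-c_kc_4c_jc_5$. The three phases $r_j=\zeta_{j4}/\zeta_{j5}$ must then satisfy $r_j\approx-r_k$ for all three pairs. This is impossible for sufficiently small $\eta$. ∎

### E. Weak magnetic field

**Corollary 2.** Let $J_x=J_y$ and add the field term $\sum_j\vec h\cdot\vec\sigma_j$ to $H_K$. As $\ell\to\infty$, the circuit of Theorem 2 has an energy error per site of at most $\delta_p+16|\vec h|^2/\Delta$.

*Proof.* Assign to each pair $(j,\alpha)$ a face containing the $\alpha$ bond at $j$. Each face is used at most 16 times, and its flux operator anticommutes with $\sigma_j^\alpha$. If the face holds a vortex with probability $q$, it follows that $|\langle\sigma_j^\alpha\rangle|\le2\sqrt q$.

The field therefore does not change the energy of the state (6). By (3) and the inequality $\Delta q/16-2|h_\alpha|\sqrt q\ge-16h_\alpha^2/\Delta$, it lowers the ground-state energy by at most $16N|\vec h|^2/\Delta+o(1)$. ∎

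## V. Conclusion

After one round of flux measurements, a two-generator HVA for the square-octagon Kitaev model can be optimized exactly at every depth. For $J_x=J_y$, its best energy is a Gauss–Lobatto sum, and its optimal angles follow from polynomial factorization and do not depend on the lattice size once $\ell>2p$. The error decays exponentially in both toric-code phases and as $p^{-3}$ on the gapless line. Local unitary circuits started from a product state cannot reach these rates.

The exact optimum concerns the ansatz (6). For larger families of bond circuits we proved only that the form of the scaling cannot improve, so they may achieve a better prefactor or a faster exponential rate. At nonzero field, where most benchmarks of Ref. [3] were run, Corollary 2 leaves an $O(h^2)$ error with a constant that we have not optimized. Convergence to zero error in a field, and the effect of hardware noise, remain open.

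## Appendix: Proof of Lemma 1

For any gauge field, let $\mathsf A=-i\mathsf H$, a real antisymmetric matrix. Set $F_u(\omega)=\ln\det(1+\mathsf A/\omega)$. Then

$$\tfrac12\operatorname{Tr}|\mathsf H|=\frac1\pi\int_0^\infty F_u(\omega)\,d\omega. \tag{A1}$$

**Reflection.** We use the reflection argument of Ref. [16] in determinant form. Horizontal and vertical mirrors through face centers preserve the couplings and cut the torus into two halves. The cut bonds are disjoint, and each joins a site to its mirror image.

Gauge the cut bonds to be positive from left to right, and label mirror sites alike. Then

$$\mathsf A=\begin{pmatrix}\mathsf A_L&\mathsf C\\-\mathsf C&\mathsf A_R\end{pmatrix}$$

with diagonal $\mathsf C\ge0$. With $G_{L,R}=\mathsf C^{1/2}(\omega+\mathsf A_{L,R})^{-1}\mathsf C^{1/2}$, the Schur complement gives

$$\det(\omega+\mathsf A)=\det(\omega+\mathsf A_L)\det(\omega+\mathsf A_R)\det(1+G_LG_R).$$

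By the Cauchy–Binet formula and the Cauchy–Schwarz inequality,

$$\det(1+G_LG_R)^2\le\det(1+G_LG_L^{T})\det(1+G_R^{T}G_R).$$

Transposition reverses the sign of $\mathsf A_{L,R}$. Thus $F_u(\omega)$ is at most the average of its values for the reflected configurations $(\mathsf A_L,-\mathsf A_L)$ and $(-\mathsf A_R,\mathsf A_R)$. In both configurations, every face, row or column that is cut has $w=-1$. The other fluxes are copied from the retained half.

Among the maximizers of $F_u(\omega)$, choose one with the fewest faces, rows and columns having $w=+1$. If any such cycle remained, reflection through it would give two maximizers, at least one of which has fewer. So none remains. These cycles generate all cycles, which makes the field unique up to gauge. We conclude that $F_u\le F_{u^*}$ for all $\omega>0$. Equations (2) and (A1) give $H_K\ge E_0$.

**Vortex cost.** For large $\omega$,

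$$F_u=-\sum_{k\ \mathrm{even}}\frac{\operatorname{Tr}\mathsf A^k}{k\,\omega^k}$$

is a convergent sum over closed walks. Noncontractible walks have length at least $\ell$ and contribute $o(1)$ in total.

A contractible walk has different signs for $u$ and $u^*$ only if it winds an odd number of times around some vortex. There are $O(k^23^k)$ such walks of length $k$ per vortex. The shortest are the 8 traversals of a square or the 16 traversals of an octagon. With $n_4$ vortices on squares and $n_8$ on octagons,

$$F_{u^*}-F_u\ge n_4\left(\frac{4J_x^2J_y^2}{\omega^4}-\frac C{\omega^6}\right)+n_8\left(\frac{4J_x^2J_y^2J_z^4}{\omega^8}-\frac C{\omega^{10}}\right)-o(1),$$

where $C$ depends only on the couplings. For a large fixed $\omega_0$, both brackets are positive on $[\omega_0,2\omega_0]$. Integrating over this interval in (A1), and using $F_u\le F_{u^*}$ elsewhere, proves (3). ∎
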